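# Dynamics of Supervised Learning with Restricted Training Sets: the Search Phase and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macroscopic theories of on-line learning from $p=\alpha N$ recycled examples send the number $N$ of inputs to infinity at fixed time. When the teacher is invisible at first order, they cannot tell whether a randomly initialized student will ever learn. We solve the dynamics on the longer time scales where this is decided. For rules linear in the student field, at any $\alpha$ and any learning rate, we prove that learning occurs on the scale $\log N$ if and only if a signal exponent $\lambda$ exceeds a noise exponent $\gamma$. The squared overlap then follows a logistic curve with a random delay, centred near time $\log N/2(\lambda-\gamma)$. It stays at an explicit value up to time $N^{1-\varepsilon}$. A constant learning rate can attain the optimal spectral threshold, but above a critical rate a teacher that is visible in the spectrum is not found. For a class of non-linear rules started from small weights, we reduce the learning curve after the search phase to the finite-time theory.

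## 1 Introduction

When a network is trained on-line from a fixed set of $p=\alpha N$ examples, the examples recur and the weights become correlated with them. The closed equations of the one-pass theory (Saad and Solla, 1995) then fail. Coolen and Saad (1998) used dynamical replica theory to propose macroscopic laws for this regime, and found them to be approximate. Exact equations were obtained with generating functionals by Heimel and Coolen (2001). Equations of this type have since been proved for gradient flow (Celentano et al, 2021), for extensive batches (Gerbelot et al, 2024) and for single-example updates (Fan and Wang, 2026).

These theories take $N\to\infty$ at fixed time, and Fan and Wang leave the long-time behaviour open. The restriction is serious. If the teacher is an even function of its field, a random student keeps an overlap of order $N^{-1/2}$ at every fixed time. The limiting laws then give zero overlap, whether or not learning eventually takes place. The closest results on later times concern other settings:

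- *Fresh examples.* One-pass learning of such teachers takes of order $N\log N$ examples (Ben Arous et al, 2021). Dey (2026) determines the transition for one-pass Oja learning.
- *Batch algorithms.* Kovačević et al (2026) prove that gradient descent learns a truncated quadratic teacher in $O(\log N)$ steps if $\alpha$ is a large enough constant. Montanari and Wang (2026) obtain a threshold from an outlier of the Hessian. Han (2025) follows gradient descent to long times at large $\alpha$, and Chen et al (2026) treat message passing from a random start.
- *Least squares.* Paquette et al (2021) describe multi-pass learning by a Volterra equation, whose Malthusian exponent takes over from the spectral edge at a critical learning rate. This problem is convex and has no search phase.

Here we treat single-example updates with both $\alpha$ and the learning rate $\eta$ fixed. For rules linear in the student field we determine the threshold, the learning time, the learning curve and the final overlap (Theorem 1). In contrast with batch learning, an outlier is not sufficient: it must also outgrow the sampling noise. Our noise exponent extends the Malthusian exponent of Paquette et al to weights of either sign that depend on the teacher's answer. The main technical difficulty is that over a time $\log N$ some examples are presented unusually often. One must show that they do not dominate the second moments. Theorem 2 carries the results over to non-linear rules.

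Section 2 defines the model and the two exponents. Sections 3 and 4 contain the calculation, and readers who want only its outcome can go to section 4.3. Section 5 gives a phase diagram in closed form, a test against the one-pass theory, and the extension to non-linear rules.

## 2 From Microscopic to Macroscopic Laws

### 2.1 Definitions

The questions $\xi^1,\dots,\xi^p$ are independent standard Gaussian vectors in $\mathbb R^N$, with $p/N\to\alpha\in(0,\infty)$. We also write $\alpha$ for $p/N$. The teacher has a unit weight vector $B$ and fields $y_\mu=B\cdot\xi^\mu$. Its answer $T_\mu\in\{1,\dots,n\}$ is drawn once, from a fixed conditional law given $y_\mu$, so it may be noisy. Put
$$\pi_l=\mathbb P(T=l)>0,\qquad \beta_l=\mathbb E[y^2;T=l].$$

Each example carries an independent Poisson clock of rate $1/\eta\alpha$. When clock $\mu$ rings, the student weights change according to
$$J\to J+\frac\eta N\,\xi^\mu\,\mathcal G(J\cdot\xi^\mu,T_\mu).\tag{2.1}$$
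One unit of time thus corresponds to $N/\eta$ updates. The initial vector is $J_0\sim\mathcal N(0,1/N)$, with independent components, independent of everything else. We study
$$Q=|J|^2,\qquad R=B\cdot J,\qquad \omega=R/\sqrt Q .$$
The overlap $\omega$ determines the generalization error of the normalized student.

Until section 5.4 we take
$$\mathcal G(x,l)=g_l\,x,\qquad g_{\max}=\max_l g_l>0,$$
and write $g_\mu$ for $g_{T_\mu}$. These are the homogeneous members of the family for which Coolen and Saad constructed locally Gaussian solutions. Normalizing $J$ after each step gives Oja's rule and does not affect $\omega$.

Let $a_\mu=\xi^\mu/\sqrt N$ and $x_\mu=a_\mu\cdot J$, and let $M_\mu$ be the compensated clocks. With left limits understood in all stochastic integrals,
$$dJ=HJ\,dt+\eta\sum_\mu g_\mu a_\mu x_\mu\,dM_\mu,\qquad H=\sum_l g_lS_l,\qquad S_l=\frac1\alpha\sum_{\mu:T_\mu=l}a_\mu a_\mu^{\sf T}.\tag{2.2}$$
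The propagator $U_{s,t}$ is a product of symmetric matrices $1+\eta g_\mu a_\mu a_\mu^{\sf T}$. Reversing the clocks shows that $U_{s,t}^{\sf T}$ and $U_{s,t}$ have the same law.

From now on $\mathbb E$ averages over the clocks, and over the starting point if that is random, at fixed training set. Inequalities hold on a set of training sets whose probability tends to one. Limits are in probability. Constants $C,c>0$ may depend on the model and on fixed exponents such as $z$, but not on $N$ or $t$.

### 2.2 The Signal Exponent

For $\zeta>g_{\max}$ define
$$\psi(\zeta)=\frac\zeta\alpha+\sum_l\frac{\pi_lg_l\zeta}{\zeta-g_l},\qquad\varphi(\zeta)=\sum_l\frac{\beta_lg_l\zeta}{\zeta-g_l}.$$
Let $\bar\zeta$ minimize the convex function $\psi$, and put $b=\psi(\bar\zeta)$. We say that there is an *outlier* if $\varphi(\bar\zeta)>b$. In that case $\psi=\varphi$ has a unique root $\zeta_*>\bar\zeta$, and we put
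$$\lambda=\psi(\zeta_*)>b,\qquad\rho^2=\frac{\psi'(\zeta_*)}{\psi'(\zeta_*)-\varphi'(\zeta_*)}>0 .$$
Otherwise we put $\lambda=b$.

We use the following known result (Lu and Li, 2020; Mondelli and Montanari, 2019; in this form Mondelli et al, 2022, Lemma 2.2). *The largest eigenvalue $\lambda_N$ of $H$ tends to $\lambda$, and the second largest tends to $b$. If there is an outlier, the top unit eigenvector $v$, with suitable sign, satisfies $B\cdot v\to\rho$.*

The eigenvalue $\lambda_N$ is convex in $(g_1,\dots,g_n)$, with gradient $(v\cdot S_lv)_l$. Gradients of convex functions converge wherever the limit is differentiable. So, when there is an outlier,
$$v\cdot S_lv\to h_l:=\frac{\partial\lambda}{\partial g_l}=\frac{\zeta_*^2}{(\zeta_*-g_l)^2}\left[\rho^2\beta_l+(1-\rho^2)\pi_l\right].\tag{2.3}$$

Given the answers, the $S_l$ differ from independent Wishart matrices by bounded perturbations of rank at most two. They are therefore asymptotically free, and we write $\langle\cdot\rangle$ for the limiting normalized trace. The limiting spectrum of $H$ has upper edge $b$ (Silverstein and Choi, 1995). For $z>b$, let $\zeta>\bar\zeta$ solve $\psi(\zeta)=z$. The Marchenko–Pastur equation and the Sherman–Morrison formula give
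$$\langle(z-H)^{-1}\rangle=\frac\alpha\zeta,\qquad f_k(z):=\frac{\langle S_k(z-H)^{-1}\rangle}{2\pi_k}=\frac{\alpha}{2(\zeta-g_k)}.\tag{2.4}$$

### 2.3 The Noise Exponent

For $z>b$ define the non-negative $n\times n$ matrix
$$K_{kl}(z)=\frac{g_l^2}{\pi_k}\int_0^\infty e^{-2zt}\,\langle S_ke^{Ht}S_le^{Ht}\rangle\,dt,\tag{2.5}$$
and let $r(z)$ be its spectral radius. Columns with $g_l=0$ vanish, and the remaining block has positive entries. So $r$ is continuous and decreases strictly to zero.

The trace in (2.5) is at most $(1+\alpha^{-1/2})^4\langle e^{2Ht}\rangle$. By (2.4),
$$r(b+)\le\frac{\alpha(1+\alpha^{-1/2})^4\sum_lg_l^2}{2g_{\max}\min_k\pi_k}<\infty.\tag{2.6}$$

The noise exponent is
$$\gamma=\inf\{z>b:\ \eta\,r(z)<1\}.$$
Hence $\lambda>\gamma$ if and only if there is an outlier and
$$\eta<\eta_c:=1/r(\lambda).$$
In that case we also define
$$\Omega=1+\eta\sum_lg_l^2h_l\left[(1-\eta K(\lambda))^{-1}f(\lambda)\right]_l .\tag{2.7}$$

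## 3 Calculation of the Bulk Growth

We treat two processes together.

- The *full* process is (2.2). For it we put $\Pi=1$ and $b_\bullet=\lambda$.
- The *bulk* process $\tilde J$ starts from $\Pi J_0$ and has every $a_\mu$ replaced by $\Pi a_\mu$. Here $\Pi=1-vv^{\sf T}$ if there is an outlier, and $\Pi=1$ otherwise. For it we put $b_\bullet=b$.

In this section $J$ denotes either process, $a_\mu$ stands for $\Pi a_\mu$, and matrices act on the range of $\Pi$. We abbreviate $\vartheta=N^{-1}\log^2N$.

### 3.1 Disorder Averaging

Put
$$k_{\mu\nu}(t)=a_\mu\cdot e^{Ht}a_\nu,\qquad\mathcal K_{\mu\nu}(z)=\frac{g_\nu^2}\alpha\int_0^\infty e^{-2zt}k_{\mu\nu}(t)^2dt,$$
$$D_k(z)=\frac{g_k^2}{\alpha\pi_k^2}\int_0^\infty e^{-2zt}\langle S_ke^{Ht}\rangle^2dt .$$

**Lemma 1.** *Fix $z>b_\bullet$.*

*(i) With probability tending to one, for all $\mu\ne\nu$ and $t\ge0$, the squares of $k_{\mu\nu}(t)$, $a_\mu\cdot e^{Ht}B$ and $a_\mu\cdot e^{Ht}J_0$ are at most $C\vartheta e^{2zt}$. If there is an outlier, also $(\xi^\mu\cdot v)^2/N\le C\vartheta$.*

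*(ii) Uniformly over $\mu$ with $T_\mu=k$,*
$$\sum_{\nu:T_\nu=l}\mathcal K_{\mu\nu}(z)\to K_{kl}(z),\qquad\mathcal K_{\mu\mu}(z)\to D_k(z),\qquad\tfrac12a_\mu\cdot(z-H)^{-1}a_\mu\to f_k(z).$$

*(iii) There is $c_0>0$ such that $\eta D_k(z)\le1-c_0$ for all $k$ and all $z>\gamma$.*

*Proof.* In this proof $a_\mu$ and $H$ are unprojected. Condition on all $(y_\mu,T_\mu)$. We may assume $\max|y_\mu|\le\log N$ and $\sum y_\mu^2\le2p$. The components orthogonal to $B$ remain independent Gaussians. The matrix $\mathcal A$ with rows $a_\mu$ has bounded norm with probability $1-e^{-cN}$.

Let $\Gamma$ be a bounded Lipschitz function, so that $\|\Gamma(H)-\Gamma(H')\|_F\le{\rm Lip}(\Gamma)\|H-H'\|_F$. On the convex set where $\|\mathcal A\|$ is bounded, the quantities
$$a_\mu\cdot\Gamma(H)a_\nu,\qquad a_\mu\cdot\Gamma(H)B,\qquad a_\mu\cdot\Gamma(H)S_l\Gamma(H)a_\mu$$
are Lipschitz in $\mathcal A$ for the Frobenius norm. By Gaussian concentration, each is within $Cs/\sqrt N$ of its median with probability $1-2e^{-s^2/2}-e^{-cN}$.

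Setting $y_\mu=0$ at fixed $T_\mu$ moves these quantities by at most $C|y_\mu|/\sqrt N$. After this change the first two are odd in $a_\mu$, if $\nu\neq\mu$. With the same probability, therefore,
$$|a_\mu\cdot\Gamma(H)a_\nu|+|a_\mu\cdot\Gamma(H)B|\le C(|y_\mu|+s)/\sqrt N.\tag{3.1}$$

Take $s=\log N$ and $\Gamma(x)=\chi(x)e^{(x-z)t}$. Here $\chi$ is a cutoff supported below $z$ with $\chi(H)=\Pi$. The Lipschitz norm of $\Gamma$ decays exponentially in $t$. A union bound over $\mu,\nu$ and a polynomial grid of times gives the first two bounds in (i). The third follows in the same way from Gaussian tails. For the last, take a cutoff around $\lambda$, for which $\Gamma(H)B=(B\cdot v)v$.

For (ii), two examples with the same answer become exchangeable once both teacher fields are set to zero. The medians of their diagonal quantities thus agree up to $O(\log N/\sqrt N)$. Each diagonal quantity is then within $o(1)$ of its average over the class, which is a normalized trace. For instance,
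$$\frac1\alpha\sum_{\nu:T_\nu=l}(a_\mu\cdot\Pi e^{Ht}a_\nu)^2\to\frac{\langle S_ke^{Ht}S_le^{Ht}\rangle}{\pi_k}.$$
Dominated convergence in $t$ gives (ii).

For (iii), $K_{kk}-D_k$ is $g_k^2$ times the Laplace transform of a continuous function. This function is non-negative, being the limit of the above sum over $\nu\ne\mu$, and it equals $\pi_k$ at $t=0$. If $g_k\ne0$, then $K_{kk}-D_k$ is bounded away from zero on $(\gamma,\gamma+1]$, where also $\eta K_{kk}\le\eta r<1$. For larger $z$ use that $D_k$ decreases. ∎

### 3.2 Second Moments

Quadratic observables evolve according to $\mathbb E[J_t\cdot PJ_t]=J_0\cdot(e^{\mathcal Lt}P)J_0$, where
$$\mathcal LP=HP+PH+\mathcal NP,\qquad\mathcal NP=\frac\eta\alpha\sum_\mu g_\mu^2(a_\mu\cdot Pa_\mu)\,a_\mu a_\mu^{\sf T}.$$
The operator $\mathcal L$ is self-adjoint for the trace inner product, and $e^{\mathcal Lt}$ preserves positivity. Put
$$P(t)=e^{\mathcal Lt}\Pi,\qquad F(t)=N^{-1}{\rm tr}\,P(t).$$
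Self-adjointness shows that $F$ is log-convex. It also shows that, for the random start,
$$\mathbb E\,J_tJ_t^{\sf T}=P(t)/N.\tag{3.2}$$

**Lemma 2.** *(i) Let $z>\max(\gamma,b_\bullet)$ and $P_z=\int_0^\infty e^{-2zt}P(t)dt$. Then*
$$c\Pi\le P_z\le C\Pi,\qquad\mathcal LP_z=2zP_z-\Pi,\qquad\|P(t)\|\le Ce^{2zt}.$$
*Moreover $a_\mu\cdot P_za_\mu\to[(1-\eta K(z))^{-1}f(z)]_k$, uniformly over $\mu$ with $T_\mu=k$.*

*(ii) We have $F(t)\ge ce^{2zt}$ for all $t\geq 0$. This holds for the bulk process if $z<\gamma$, and for the full process if $\lambda<z<\gamma$.*

*Proof.* (i) Duhamel's formula gives
$$P_z=\int_0^\infty e^{-2zt}e^{Ht}\,[\Pi+\mathcal NP_z]\,e^{Ht}dt.\tag{3.3}$$
Iterating it, with all terms non-negative, shows that the vector $m_\mu=a_\mu\cdot P_za_\mu$ equals $\sum_{j\ge0}(\eta\mathcal K)^j$ applied to the vector $\frac12a_\mu\cdot(z-H)^{-1}a_\mu$.

Since $\eta r(z)<1$, there is a positive $n$-vector that $\eta K(z)$ strictly decreases in every component. By Lemma 1(ii), $\eta\mathcal K$ contracts the corresponding weighted maximum norm. So the series converges geometrically, uniformly in $N$, and has the stated limit. Equation (3.3) now gives the bounds on $P_z$. Finally $e^{\mathcal Lt}P_z\le e^{2zt}P_z$, which bounds $P(t)$.

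(ii) It suffices to find $P\ge0$ with $\|P\|\le C$, ${\rm tr}\,P\ge cN$ and $\mathcal LP\ge2zP$. For then $C\,{\rm tr}\,P(t)\ge{\rm tr}\,e^{\mathcal Lt}P\ge e^{2zt}{\rm tr}\,P$.

If $z<b$, take the spectral projection of $H$ on $[z,\infty)$. If $b_\bullet<z<\gamma$, let $e\ge0$ be a Perron vector of $K(z)$, write $e_\mu=e_{T_\mu}$, and take
$$P=\frac\eta\alpha\sum_\mu g_\mu^2e_\mu\int_0^\infty e^{-2zt}e^{Ht}a_\mu a_\mu^{\sf T}e^{Ht}dt .$$
Since $\eta r(z)>1$, Lemma 1(ii) gives $a_\mu\cdot Pa_\mu=\eta(\mathcal Ke)_\mu\ge e_\mu$. Hence
$$\mathcal LP-2zP=\frac\eta\alpha\sum_\mu g_\mu^2(a_\mu\cdot Pa_\mu-e_\mu)a_\mu a_\mu^{\sf T}\ge0 .$$
The trace is of order $N$, because $Ke\ne0$ forces $g_l^2e_l>0$ for some $l$. These two cases give the claim, as it is monotone in $z$. ∎

### 3.3 Deterministic Evolution of the Length

We next show that $|J_t|^2$ stays close to its mean. We use Kunita's inequality: for $q\ge2$ and predictable vector-valued $\phi_\mu$,
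$$\mathbb E\Big|\sum_\mu\int\phi_\mu dM_\mu\Big|^q\le C_q\,\mathbb E\Big(\int\sum_\mu|\phi_\mu|^2\frac{ds}{\eta\alpha}\Big)^{q/2}+C_q\,\mathbb E\int\sum_\mu|\phi_\mu|^q\frac{ds}{\eta\alpha}.\tag{3.4}$$
The constant does not depend on the dimension (see Marinelli and Röckner, 2014).

**Lemma 3.** *There are $q\in(2,4)$ and $\kappa>0$, depending only on the model, with the following property. Fix $z_0>z'>b_\bullet$ with $\eta D_k(z_0)\le1-c_0/2$ for all $k$, and let $z\ge z_0$. Suppose that:*

- *$\|P(t)\|\le\Lambda e^{2zt}$ on $[0,\bar t]$, where $\Lambda,\bar t\ge1$ and $\Lambda^q\bar t\le N^\kappa$;*
- *the start is deterministic, $|J_0|\le C$, and $(a_\mu\cdot e^{Ht}J_0)^2\le C\vartheta e^{2z't}$ for all $\mu,t$.*

*Then, for $t\le\bar t$,*
$$\mathbb E\,\big||J_t|^2-J_0\cdot P(t)J_0\big|^{q/2}\le CN^{-\kappa}e^{qzt}.$$

*Proof.* For predictable $x$ put $\|x\|_q^q=\int_0^{\bar t}e^{-qzt}\,\mathbb E|x(t)|^qdt$, and let $\mathcal I=\||J|\|_q^q$. This is finite, because the number of jumps is Poisson. From (2.2),
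$$x_\mu(t)=a_\mu\cdot e^{Ht}J_0+(A_\mu x_\mu)(t)+\eta\sum_{\nu\ne\mu}g_\nu\int_0^tk_{\mu\nu}(t-s)x_\nu dM_\nu,\tag{3.5}$$
where
$$(A_\mu x)(t)=\eta g_\mu\int_0^tk_{\mu\mu}(t-s)\,x(s)\,dM_\mu .$$
The operator $A_\mu$ describes the effect of presenting example $\mu$ repeatedly.

By the Itô isometry, the squared $L^2$ norm of $A_\mu$ is at most $\eta\mathcal K_{\mu\mu}(z_0)\le1-c_0/4$. Now apply (3.4) and Young's convolution inequality, using $|k_{\mu\mu}(t)|e^{-zt}\le2$. They show that the $L^4$ norm of $A_\mu$ is bounded by a constant that depends on neither $z$ nor $z_0$. The Riesz–Thorin theorem, on the predictable $\sigma$-field, then gives a fixed $q\in(2,4)$ for which the $L^q$ norm of $A_\mu$ is at most $1-c$.

For the last term of (3.5) we use (3.4), Lemma 1(i) at exponent $z'$, and $\sum_\nu x_\nu^2\le C|J|^2$. The $q$-th power of its norm is at most $C\vartheta^{q/2}\mathcal I$. Solving (3.5) for $x_\mu$ and summing over $\mu$ gives, for any $\kappa$ with $4\kappa<q/2-1$,
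$$\sum_\mu\|x_\mu\|_q^q\le CN\vartheta^{q/2}(1+\mathcal I)\le N^{-4\kappa}(1+\mathcal I).\tag{3.6}$$

The process $\Phi_s=J_s\cdot P(t-s)J_s$ is a purely discontinuous martingale with $\Phi_t=|J_t|^2$. Its jump at a ring of clock $\mu$ satisfies
$$|\Delta_\mu\Phi|\le C|x_\mu|\big(|a_\mu\cdot PJ|+\|P\||x_\mu|\big),\qquad P=P(t-s).$$
By Cauchy–Schwarz,
$$\sum_\mu|\Delta_\mu\Phi|^{q/2}\le C\Big(\sum_\mu|x_\mu|^q\Big)^{1/2}(\|P\||J|)^{q/2}.$$
Since $1<q/2<2$, Burkholder's inequality bounds $\mathbb E|\Phi_t-\Phi_0|^{q/2}$ by a constant times the expected sum of $|\Delta\Phi|^{q/2}$ over the jumps. With (3.6),
$$\mathbb E|\Phi_t-\Phi_0|^{q/2}\le C\Lambda^{q/2}N^{-2\kappa}(1+\mathcal I)\,e^{qzt}.\tag{3.7}$$
Also $\Phi_0\le C\Lambda e^{2zt}$. Integrating over $t$ gives $\mathcal I\le C\Lambda^{q/2}\bar t\,[1+N^{-2\kappa}(1+\mathcal I)]$, and hence $\mathcal I\le C\Lambda^{q/2}\bar t$. Inserting this in (3.7) proves the lemma. ∎

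From here on $F$, $P(t)$ and $P_z$ refer to the bulk process unless stated otherwise.

For the random start, $J_0\cdot P(t)J_0$ has mean $F(t)$ and variance at most $2\|P(t)\|^2/N$. Apply Lemmas 1–3 with exponents $\gamma\pm\varepsilon$. The fluctuations of $|\tilde J_t|^2$ are $O_P(N^{-c}e^{2(\gamma+\varepsilon)t})$, with $c$ independent of $\varepsilon$, while $F(t)\ge c_\varepsilon e^{2(\gamma-\varepsilon)t}$. Taking $\varepsilon$ small,
$$|\tilde J_t|^2=(1+o_P(1))F(t)\qquad\text{whenever }t=O(\log N).\tag{3.8}$$

At such times the bulk propagator also satisfies
$$\|\tilde U_{0,t}\|^2/N=o_P(F(t)).\tag{3.9}$$
Indeed, given the clocks, $|\tilde J_t|^2$ is $\|\tilde U_{0,t}\|^2/N$ times a $\chi^2_1$ variable, plus an independent remainder. If this coefficient were comparable to $F(t)$ with non-vanishing probability, (3.8) would fail.

## 4 Calculation of the Teacher Mode

### 4.1 Coupling to the Bulk

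Assume that there is an outlier. We now write $a_\mu$ for the unprojected vectors and $\tilde a_\mu=\Pi a_\mu$ for the projected ones. Decompose
$$J=uv+w,\qquad w\perp v,\qquad d=w-\tilde J,$$
where $\tilde J$ starts from $w_0$ and uses the same clocks. A hat denotes multiplication by $e^{-\lambda_Nt}$.

**Lemma 4.** *(i) For $z>\gamma$ we have $\mathbb E|d_t|^2\le C\int_0^te^{2z(t-s)}\,\mathbb Eu_s^2\,ds$.*

*(ii) Suppose $\lambda>\gamma$. For any deterministic start and $t\le N^{1-\varepsilon}$,*
$$\mathbb E(\hat u_t-u_0)^2\le C\vartheta(|w_0|^2+tu_0^2),\qquad\mathbb E|\hat d_t|^2\le C(u_0^2+\vartheta|w_0|^2).$$

*Proof.* The jumps of $d$ are $\eta g_\mu\tilde a_\mu[\tilde a_\mu\cdot d+(a_\mu\cdot v)u]$. Since $\Pi Hv=0$, the mean drift of $d$ is $Hd$. By Lemma 2(i), the drift of $\Phi=d\cdot P_zd$ is at most
$$2z\Phi-|d|^2+C|d||u|+Cu^2\le2z\Phi+Cu^2 .$$
This proves (i).

For (ii), $\hat u$ is a martingale. By Lemma 1(i), its predictable variation grows at rate at most $C\vartheta|\hat J|^2$. Fix $z\in(\gamma,\lambda)$ and put $A=\sup_{s\le t}\mathbb E\hat u_s^2$. Part (i) and Lemma 2 give $\mathbb E|\hat d_s|^2\le CA$ and
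$$\mathbb E|\hat J_s|^2\le C(e^{-2(\lambda_N-z)s}|w_0|^2+A).$$
Thus $A-u_0^2\le C\vartheta(|w_0|^2+tA)$. Since $\vartheta t\to0$, both bounds follow. ∎

For the rest of sections 4.1 and 4.2, assume $\lambda>\gamma$ and fix $z\in(\gamma,\lambda)$. Put $t_0=\sqrt{\log N}$. This choice ensures that $e^{Ct_0}=N^{o(1)}$ and $\vartheta e^{-ct_0}=o(1/N)$.

**Lemma 5.** *The vector $V=e^{-\lambda_Nt_0}U_{0,t_0}v$ satisfies $|V|^2\to\Omega$ and $B\cdot V\to\rho$.*

*Proof.* Start the process from $v$. The matrix $X=\mathbb E\hat w\hat w^{\sf T}$ obeys $X(0)=0$ and
$$\dot X=(\mathcal L-2\lambda_N)X+\frac\eta\alpha\sum_\mu g_\mu^2\Big[(a_\mu\cdot v)^2\mathbb E\hat u^2+2(a_\mu\cdot v)\,\tilde a_\mu\cdot\mathbb E(\hat u\hat w)\Big]\tilde a_\mu\tilde a_\mu^{\sf T},$$
with $\mathcal L$ the bulk operator. Lemma 4 and $\mathbb E\hat w=0$ give $\mathbb E\hat u^2=1+O(\vartheta t_0)$ and $|\mathbb E\hat u\hat w|=O(\sqrt{\vartheta t_0})$.

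We solve for $X$ and take the trace, using $\|P(t)\|\le Ce^{2zt}$. This gives
$${\rm tr}\,X(t_0)=\frac\eta\alpha\sum_\mu g_\mu^2(a_\mu\cdot v)^2\;\tilde a_\mu\cdot P_\lambda\tilde a_\mu+o(1).$$
By Lemma 2(i) and (2.3), the right-hand side tends to $\Omega-1$. Hence $\mathbb E|V|^2\to\Omega$.

Lemma 3 for the full process, at a fixed exponent above $\lambda$, bounds the fluctuation of $|V|^2$ by $N^{-c}e^{Ct_0}\to0$. Finally, $B\cdot V$ has mean $B\cdot v$. Its variance is at most $C\vartheta e^{Ct_0}$, by Lemma 1(i) and the Itô isometry. ∎

### 4.2 The Random Amplitude

Return to the random start. Since $u_{t_0}=J_0\cdot U_{0,t_0}^{\sf T}v$, the variable
$$Z=\sqrt N\,u_{t_0}/|U_{0,t_0}^{\sf T}v|$$
is exactly standard Gaussian given the training set and all clocks. Time reversal and Lemma 5 give $\sqrt N\hat u_{t_0}=\sqrt\Omega\,Z+o_P(1)$.

Lemma 4 gives $\mathbb E\hat u_{t_0}^2\le C\vartheta$ and $\mathbb E|\hat w_{t_0}|^2\le C(e^{-ct_0}+\vartheta)$. Applying it again from time $t_0$, we find for $t_0\le s\le N^{1-\varepsilon}$ that
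$$\mathbb E(\hat u_s-\hat u_{t_0})^2\le C\vartheta\,(e^{-ct_0}+\vartheta+s\vartheta)=o(1/N).$$
Therefore
$$\sqrt N\,\hat u_s=\sqrt\Omega\,Z+o_P(1).\tag{4.1}$$

Now let $2t_0\le t\le N^{1-\varepsilon}$ and $s=t-t_0$. By linearity,
$$J_t=\tilde J_t+u_sU_{s,t}v+U_{s,t}d_s+(U_{s,t}-\tilde U_{s,t})\tilde J_s .$$
Both $d_s$ and $\tilde J_s$ are orthogonal to $v$, with mean squares at most $C\vartheta e^{2\lambda_Ns}$ and $Ce^{2zs}$ respectively. By Lemmas 2 and 4, the last two terms have mean square at most
$$C\vartheta e^{2\lambda_Nt}\big(e^{-ct_0}+\vartheta+e^{-cs}\big)=o(e^{2\lambda_Nt}/N).$$
We conclude that
$$J_t=\tilde J_t+\frac{e^{\lambda_Nt}}{\sqrt N}\left[\sqrt\Omega\,Z\,V_t+o_P(1)\right].\tag{4.2}$$
Here $V_t=e^{-\lambda_Nt_0}U_{s,t}v$ has the law of $V$, and the error is small in Euclidean norm.

### 4.3 Summary

The function $F$ depends only on the training set. By log-convexity and Lemma 2, for every $\varepsilon>0$,
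$$2\gamma-\varepsilon-C_\varepsilon/t\le(\log F)'(t)\le2\gamma+\varepsilon.\tag{4.3}$$
In the theorem, $t$ is any sequence of times, which may depend on $N$ and on the training set.

**Theorem 1.** *Let $\mathcal G(x,l)=g_lx$, with any $\alpha>0$ and $\eta>0$.*

*(a) Suppose $\lambda\le\gamma$, i.e. there is no outlier or $\eta\ge\eta_c$. Then $Q_t/F(t)\to1$ and $\omega_t\to0$ whenever $t=O(\log N)$. If $\lambda<\gamma$, there is $c>0$ such that $\omega_t\to0$ whenever $t\le N^c$.*

*(b) Suppose $\lambda>\gamma$, i.e. there is an outlier and $\eta<\eta_c$. There is a standard Gaussian $Z$, independent of the training set, such that for $t\le N^{1-\varepsilon}$*
$$Q_t=(1+o_P(1))\Big[F(t)+\Omega^2Z^2\frac{e^{2\lambda_Nt}}N\Big],\qquad R_t=\rho\sqrt\Omega\,Z\,\frac{e^{\lambda_Nt}}{\sqrt N}+o_P(\sqrt{Q_t}).\tag{4.4}$$
*The solution $t_*$ of $NF(t_*)=e^{2\lambda_Nt_*}$ satisfies*
$$t_*=(1+o(1))\frac{\log N}{2(\lambda-\gamma)},$$
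*and for each fixed real $s$*
$$\omega^2_{t_*+s}=\frac{\rho^2}\Omega\cdot\frac{\Omega^2Z^2}{\Omega^2Z^2+e^{-2(\lambda-\gamma)s}}+o_P(1).\tag{4.5}$$
*Moreover $\omega_t\to0$ if $t_*-t\to\infty$. If $t-t_*\to\infty$ and $t\le N^{1-\varepsilon}$, then $\omega_t^2\to\rho^2/\Omega$.*

*Proof.* For any $z>\max(\lambda,\gamma)$, (3.2) and Lemma 2 for the full process give $\mathbb ER_t^2\le Ce^{2zt}/N$. The same bound holds for $\mathbb Eu_t^2$. By Lemma 4(i),
$$\mathbb ER_t^2+\mathbb E|J_t-\tilde J_t|^2\le Ce^{2zt}/N.\tag{4.6}$$
If $\lambda\le\gamma$, we take $z$ close to $\gamma$ and compare with (3.8). This proves the first statement of (a). The same comparison proves (4.4) for $t\le2t_0$.

For $t\ge2t_0$ in case (b), we use (4.2) and Lemma 5, with $z\in(\gamma,\lambda)$. By (3.2), $B\cdot\tilde J_t=O_P(e^{zt}/\sqrt N)$ is negligible in $R_t$.

For $Q_t$ we distinguish two ranges. If $t\le C\log N$, we use (3.8). Given the clocks, the cross term $\tilde J_t\cdot V_t$ is Gaussian with variance at most $\|\tilde U_{0,t}\|^2|V_t|^2/N$, so it is $o_P(\sqrt{F(t)})$ by (3.9). If $t>C\log N$ with $C$ large, both $F(t)$ and $|\tilde J_t|^2$ are $O_P(e^{2zt})=o_P(e^{2\lambda_Nt}/N)$. This proves (4.4). The rest of (b) follows from (4.3).

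It remains to treat $\lambda<\gamma$ at polynomial times. For this paragraph and the next two, all objects refer to the full process. Choose $z_0\in(\lambda,\gamma)$ so close to $\gamma$ that $\eta D_k(z_0)\le1-c_0/2$. Let $2z_N$ be the top eigenvalue of $\mathcal L$. By Lemma 2, $z_0\le z_N\le\gamma+1$.

Suppose that $P\ge0$ solves (3.3) at some $z\ge z_0$, with $\Pi$ replaced by $\delta\in\{0,1\}$. Lemma 1 shows that $m_\mu=a_\mu\cdot Pa_\mu$ obeys $m_\mu\le C\delta+(1-c_0/4)m_\mu+C\vartheta\,{\rm tr}P$. Consequently
$$\|P\|\le C(\delta+\vartheta\,{\rm tr}P).\tag{4.7}$$
We apply this twice.

- Since $e^{\mathcal Lt}$ preserves positivity, $\mathcal L$ has a top eigenmatrix $P_*\ge0$. It solves (3.3) with $\delta=0$. Hence
$$F(t)\ge e^{2z_Nt}\frac{({\rm tr}P_*)^2}{N\,{\rm tr}P_*^2}\ge\frac{c\,e^{2z_Nt}}{\log^2N}.$$
- Let $\bar t=N^{\kappa/6}$ and $z=z_N+1/\bar t$. Since $F(t)\le e^{2z_Nt}$, we have ${\rm tr}P_z\le N\bar t/2$. As in Lemma 2, (4.7) then gives $\|P(t)\|\le\Lambda e^{2zt}$ with $\Lambda=C\bar t\log^2N$.

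Lemma 3 and the Gaussian variance bound now give $Q_t/F(t)\to1$ for $t\le\bar t$. On the other hand $\mathbb ER_t^2\le C\Lambda e^{2z_Nt}/N$. Hence $\omega_t\to0$. ∎

Equation (4.5) shows where deterministic macroscopic laws end. Near $t_*$ the overlap is random even for a fixed training set, and all of its randomness is a time shift.

The state reached afterwards is again accessible to the finite-time theory. The vector $J_{t-s}-u_{t-s}B/(B\cdot v)$ is orthogonal to $v$, so Lemma 4 applies to it. On the plateau, $J_t$ therefore agrees with the process started at time $t-s$ from a multiple of $B$, up to a relative error $O_P(e^{-cs})+o_P(1)$.

## 5 Applications and Tests of the Theory

### 5.1 Explicit Example: a Threshold Teacher

Let the teacher answer $T=1$ if $|y|>\theta$ and $T=2$ otherwise, with $\theta>0$. Take $g=(1,0)$. Write $\pi=\pi_1$, $\beta=\beta_1$ and $\Delta=\beta-\pi>0$.

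Then $\bar\zeta=1+\sqrt{\alpha\pi}$ and $\zeta_*=1+\alpha\Delta$, so there is an outlier exactly when $\alpha>\pi/\Delta^2$. In that case
$$\lambda=h_1=\beta\Big(1+\frac1{\alpha\Delta}\Big),\qquad\rho^2=\frac{\alpha\Delta^2-\pi}{\alpha\Delta^2+\Delta},\qquad f_1(\lambda)=\frac1{2\Delta}.$$
Here $H=S_1$, and (2.4) and (2.5) give
$$r(z)=\frac{\langle H^2(z-H)^{-1}\rangle}{2\pi}=\frac12\Big(\frac{\alpha z}{\zeta-1}-1\Big).$$
It follows that
$$\eta_c=\frac{2\alpha\Delta^2}{\beta+\alpha\pi\Delta},\qquad\frac{\rho^2}\Omega=\frac{\alpha\Delta^2-\pi}{\alpha\Delta^2+\Delta}\cdot\frac{1-\eta/\eta_c}{1+\eta/2}.\tag{5.1}$$

The student thus learns on the scale $\log N$ if and only if $\eta<2\Delta/\pi$ and
$$\alpha>\alpha_c(\eta)=\max\Big\{\frac\pi{\Delta^2},\ \frac{\eta\beta}{\Delta(2\Delta-\eta\pi)}\Big\}.\tag{5.2}$$
The phase boundary has a kink at $\eta_*=2\pi\Delta/(\pi^2+\beta\Delta)$. Below $\eta_*$, sampling noise does not shift the threshold at all. Above it, there is an interval of $\alpha$ in which the top eigenvector of $H$ is correlated with the teacher, yet on-line learning fails for polynomially long times.

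### 5.2 The Limit $\alpha\to\infty$

With fresh examples, the same rule obeys the closed equations
$$\dot R=\beta R,\qquad\dot Q=(2+\eta)(\pi Q+\Delta R^2).$$
For $R_0\neq0$ these give $R^2/Q\to(2\Delta-\eta\pi)/[(2+\eta)\Delta]$ if $\eta<2\Delta/\pi$, and $R^2/Q\to0$ otherwise. Both the critical rate and the overlap agree with the limit $\alpha\to\infty$ of (5.1).

### 5.3 Optimal Rules

For a general teacher put $I=\sum_l(\beta_l-\pi_l)^2/\pi_l$, and suppose $I>0$. The best threshold attainable by spectral methods is $\alpha=1/I$ (Mondelli and Montanari, 2019). For $\alpha I>1$ we use their type of weighting,
$$g_l=\frac{e_l}{1+e_l},\qquad e_l=\frac{\beta_l-\pi_l}{\alpha I\pi_l}>-1 .$$
Then $\psi(1)=\varphi(1)$ and $\psi'(1)=1/\alpha-1/(\alpha^2I)>0$, so there is an outlier.

As $\alpha\downarrow1/I$, the $g_l$ stay bounded and $g_{\max}$ stays away from zero. By (2.6), $\eta_c\ge1/r(b+)$ stays away from zero too. Theorem 1 therefore shows that **one fixed learning rate suffices for on-line learning arbitrarily close to the optimal spectral threshold**.

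### 5.4 Non-Linear Rules

Now let $\mathcal G(0,l)=0$, and let $\mathcal G'=\partial_x\mathcal G$ be bounded and Lipschitz. Define $\lambda,\gamma,\rho,\Omega$ from $g_l=\mathcal G'(0,l)$, again with $g_{\max}>0$. Let $\lambda^+$ be the value of $\lambda$ for the weights $g_l^+=\sup_x\mathcal G'(x,l)$. Saturating rules such as $g_lx-x^3/(1+x^2)$ have $\lambda^+=\lambda$.

We start $J$ from $\sigma J_0$, with $\sigma=N^{-A}$. Let $Y$ be the linear process with the same start and the same clocks. That small initial weights produce a phase of power iteration was used for batch learning by Stöger and Soltanolkotabi (2021) and Kovačević et al (2026). The matching argument below follows the pattern of non-linear instability proofs (Grenier, 2000).

**Theorem 2.** *(a) For any $\alpha$, any $\eta$ and $t=O(\log N)$, we have $|J_t-Y_t|=o_P(|Y_t|)$ on the event that $|J|$ has stayed below $N^{-2}$.*

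*(b) Suppose that there is an outlier, $\lambda>0$ and $\lambda^+<2\lambda$. There are $\eta_0,A_0>0$, independent of $N$, such that the following holds for $\eta<\eta_0$ and $A>A_0$. Put*
$$t_\delta=\lambda_N^{-1}\log(\delta\sqrt N/\sigma).$$
*Let $J^\delta$ follow (2.1) with the same clocks, starting at time $t_\delta$ from $\delta\sqrt\Omega\,ZB/\rho$. Then for all real $s$ and all $\varepsilon>0$,*
$$\lim_{\delta\to0}\limsup_{N\to\infty}\mathbb P\big(|J_{t_1+s}-J^\delta_{t_1+s}|>\varepsilon\big)=0 .$$

Part (a) says that the dichotomy of Theorem 1 decides, for every such rule and large $A$, in which direction the student leaves the origin. Part (b) follows the student until its weights are of order one, at time $t_1\simeq(A+\frac12)\lambda^{-1}\log N$.

*Proof of (a).* On the stated event all student fields are $O(N^{-3/2})$. The jumps of $E=J-Y$ are then $\eta a_\mu(g_\mu a_\mu\cdot E+\epsilon_\mu)$, with $|\epsilon_\mu|\le CN^{-3/2}|a_\mu\cdot J|$.

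Take $P_z$ for the full process, with $z>\max(\lambda,\gamma)$. As in Lemma 4(i), the drift of $E\cdot P_zE$ is at most $2zE\cdot P_zE+CN^{-3}|Y|^2$ until $|J|$ exceeds $N^{-2}$. So the mean square of $E_t$ on the event is at most $CN^{-3}\sigma^2(1+t)e^{2zt}$. By Theorem 1, $|Y_t|^2\ge\sigma^2N^{-1-o(1)}e^{2\max(\lambda,\gamma)t}$ with high probability. Taking $z$ close to $\max(\lambda,\gamma)$ proves (a).

*Proof of (b).* Choose $z\in(\max(b,0),\lambda)$ and $z^+\in(\lambda^+,2z)$. Put $A_0=z/2(\lambda-z)$, so that $\sigma e^{zt_\delta}\to0$ for fixed $\delta$. Take $\eta_0<1$ so small that $\gamma=b$. We use the norm
$$\|Y\|_*^4=|Y|^4+N\sum_\mu(a_\mu\cdot Y)^4 .$$

*Step 1: stability.* Let $J$ be any non-linear solution and $Y$ any linear solution with the same clocks. The jumps of $E=J-Y$ are $\eta a_\mu(s_\mu a_\mu\cdot E+\epsilon_\mu)$. Here $s_\mu\le g_\mu^+$ is a bounded secant slope of $\mathcal G$, and $|\epsilon_\mu|\le C\sqrt N(a_\mu\cdot Y)^2$. The drift of $|E|^2$ is therefore at most
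$$(2\lambda^++o(1)+C\eta)|E|^2+C|E|\,\|Y\|_*^2+C\|Y\|_*^4 .$$
For small $\eta_0$ this yields
$$\mathbb E|E_t|^2\le e^{2z^+t}\,\mathbb E|E_0|^2+C\int_0^te^{2z^+(t-s)}\,\mathbb E\|Y_s\|_*^4\,ds.\tag{5.3}$$
The difference of two non-linear solutions obeys (5.3) without the integral.

*Step 2: fourth moments.* By (3.1), $\|v\|_*$ is bounded in probability. So is $\sup_te^{-zt}\|e^{Ht}\Pi B\|_*$. To see this, write $e^{(H-z)t}\Pi B$ as minus the integral of its derivative over $[t,\infty)$, and apply (3.1) and Minkowski's inequality. We write $C_*$ for constants that may depend on these two bounds.

Write $Y=uv+w$, and fix $z'\in(b,z)$. For the bulk kernel, $\sum_\nu k_{\mu\nu}(t)^2\le Ce^{2z't}$. Apply (3.4) with $q=4$ to the mild equation for $w$ and to each $a_\mu\cdot w$, and use Cauchy–Schwarz in the first term of (3.4). This gives
$$\mathbb E\|w_t\|_*^4\le C\,\mathbb E\|e^{Ht}w_0\|_*^4+C\eta^2\sup_{s\le t}e^{4z(t-s)}\,\mathbb E\|Y_s\|_*^4,$$
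with $C$ independent of $\eta$. For small $\eta_0$ the contribution of $w$ on the right can be absorbed, leaving
$$\mathbb E\|Y_t\|_*^4\le C_*\sup_{s\le t}e^{4z(t-s)}\big(\mathbb E\|e^{Hs}w_0\|_*^4+\mathbb Eu_s^4\big).\tag{5.4}$$
By (3.4) and Lemma 1(i), also
$$\mathbb E\hat u_t^4\le Cu_0^4+C\vartheta^2(1+t)\int_0^t\mathbb E\|\hat Y_s\|_*^4\,ds .$$
For $t=O(\log N)$ these two inequalities close, and give
$$\mathbb E\|Y_t\|_*^4\le C_*e^{4\lambda_Nt}\qquad\text{if }Y_0=v\text{ or }Y_0=B.\tag{5.5}$$

For the random start, Gaussian moments give $\mathbb E\|e^{Hs}w_0\|_*^4\le C\sigma^4e^{4zs}$. Time reversal gives $\mathbb Eu_s^4=3\sigma^4N^{-2}\,\mathbb E|U_{0,s}v|^4$. By (5.4) and (5.5),
$$\mathbb E\|Y_t\|_*^4\le C_*\sigma^4(e^{4zt}+N^{-2}e^{4\lambda_Nt}).\tag{5.6}$$

*Step 3: matching.* Let $\delta<\delta'$, with $\delta'$ small. Let $Y^\delta$ be the linear process with the same start as $J^\delta$. Since $z^+<2z$, (5.3), (5.5) and (5.6) give, at time $t_{\delta'}$,
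$$|J-Y|+|J^\delta-Y^\delta|=O_P(\delta'^2)+o_P(1).$$
Here and below $O_P$ is uniform in $\delta,\delta'$, and $o_P$ refers to $N\to\infty$.

At time $t_\delta$, (4.1) and (4.4) show that $Y-Y^\delta$ has norm $O_P(\delta)$ and $v$-component $o_P(1)$. By Lemmas 2 and 4, its norm at time $t_{\delta'}$ is $O_P(\delta(\delta'/\delta)^{z/\lambda})+o_P(1)$.

From $t_{\delta'}$ to $t_1+s$ we apply the stability bound for two non-linear solutions. We obtain
$$|J_{t_1+s}-J^\delta_{t_1+s}|=O_P\big(\delta'^{\,2-z^+/\lambda}+\delta^{1-z/\lambda}\,\delta'^{\,(z-z^+)/\lambda}\big)+o_P(1).$$
Let $N\to\infty$, then $\delta\to0$, then $\delta'\to0$. ∎

The proof also shows that $\omega^2$ is close to $\rho^2/\Omega$ when the weights reach a small fixed size $\delta'$.

Given $Z$, the process $J^\delta$ starts independently of the training set and runs for a bounded time. This is the setting of the finite-time theories. Closeness of the weights implies closeness of $Q$, of $R$ and, in Wasserstein distance, of the joint field distribution $P[x,y]$ of Coolen and Saad. So whenever the finite-time limit of these observables exists, its limit $\delta\to0$ gives the learning curve from the random start. The variable $Z$ enters only through its sign and the time shift $\lambda^{-1}\log|Z|$.

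## 6 Discussion

We have extended the macroscopic description of on-line learning with restricted training sets from bounded times to the search phase and beyond. For rules linear in the student field, the outcome on the scale $\log N$ is determined for every $\alpha$ and $\eta$. It depends on a competition between the outlier of the training set and the growth generated by sampling noise. For non-linear rules the same competition governs the departure from small weights. Under the conditions of Theorem 2(b), what follows is a time-shifted limit of finite-time learning curves.

The results have the following limitations, each of which suggests an extension.

*(i) Inputs and answers.* We assumed Gaussian rather than binary inputs, and finitely many answers. Binary inputs would need a new proof of Lemma 1. With a continuum of answers, the gap in Lemma 1(iii) need not persist.

*(ii) Non-linear rules.* Theorem 2 needs small initial weights, and its part (b) needs a small, though fixed, learning rate. It does not exclude that a non-linear student leaves the origin in an uninformed direction and learns later.

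*(iii) Still longer times.* When $\lambda=\gamma$, failure to learn is proved only for $t=O(\log N)$. Times of order $N$ and larger are not covered in any phase.

*(iv) Multi-layer networks.* Near the symmetric plateau of a committee machine, the differences between hidden units obey an equation like (2.2) with time-dependent $g_\mu$. We expect a noise exponent to limit specialization there as well, but have not proved this.

## References

Ben Arous G., Gheissari R. and Jagannath A. (2021), *J. Mach. Learn. Res.* **22**(106)

Celentano M., Cheng C. and Montanari A. (2021), arXiv:2112.07572

Chen Y., Shen Y. and Xu X. (2026), arXiv:2608.01654

Coolen A.C.C. and Saad D. (1998), arXiv:cond-mat/9803062

Dey A. (2026), arXiv:2607.23914

Fan Z. and Wang L. (2026), arXiv:2601.21093

Gerbelot C., Troiani E., Mignacco F., Krzakala F. and Zdeborová L. (2024), *SIAM J. Math. Data Sci.* **6**, 400

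Grenier E. (2000), *Comm. Pure Appl. Math.* **53**, 1067

Han Q. (2025), *Long-time dynamics and universality of nonconvex gradient descent*, preprint

Heimel J.A.F. and Coolen A.C.C. (2001), *J. Phys. A: Math. Gen.* **34**, 9009

Kovačević F., Ji H.C., Wu D., Soltanolkotabi M. and Mondelli M. (2026), arXiv:2602.02431

Lu Y.M. and Li G. (2020), *Inf. Inference* **9**, 507

Marinelli C. and Röckner M. (2014), *Séminaire de Probabilités* **XLVI**, 293

Mondelli M. and Montanari A. (2019), *Found. Comput. Math.* **19**, 703

Mondelli M., Thrampoulidis C. and Venkataramanan R. (2022), *Found. Comput. Math.* **22**, 1513; arXiv:2008.03326

Montanari A. and Wang Z. (2026), arXiv:2602.01434

Paquette C., Lee K., Pedregosa F. and Paquette E. (2021), arXiv:2102.04396

Saad D. and Solla S. (1995), *Phys. Rev. Lett.* **74**, 4337

Silverstein J.W. and Choi S.I. (1995), *J. Multivariate Anal.* **54**, 295

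Stöger D. and Soltanolkotabi M. (2021), *Adv. Neural Inf. Process. Syst.* **34**
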